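\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{clm}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}_\varepsilon}
\newcommand{\Tp}{T_\theta^{(p)}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Iteration stable spaces containing no $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46B06, 46B20, 46B45}
\keywords{Stable spaces, iteration stability, asymptotic symmetry, types, renormings, Tsirelson space}

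\begin{abstract}
For every $\e>0$ a reflexive Banach space is constructed which is $(1+\e)$-asymptotically symmetric, has only iteration stable subspaces, and contains no $c_0$ or $\ell_p$. Such a space is not isomorphic to a stable one, and this answers a question of H. P. Rosenthal in the negative. We also prove that a separable space has an equivalent iteration stable norm if and only if it has an equivalent norm with strongly separable types, and that the norm can then be chosen so that every subspace is iteration stable. In particular, Tsirelson space admits such a norm.
\end{abstract}

\maketitle

\section*{Introduction}

A Banach space\footnote{All spaces are real and all subspaces are closed.} $X$ is called stable if
\[
\lim_{n,\U}\lim_{m,\mathcal V}\|x_n+y_m\|=\lim_{m,\mathcal V}\lim_{n,\U}\|x_n+y_m\|
\]
for all bounded sequences $\{x_n\}_n,\{y_m\}_m$ in $X$ and all ultrafilters $\U,\mathcal V$ on $\N$. Extending a theorem of D. Aldous \cite{A}, J.-L. Krivine and B. Maurey \cite{KM} proved that every infinite dimensional stable space contains some $\ell_p$, $1\leqslant p<\infty$. The conclusion is isomorphic while the hypothesis is isometric, and one would like to recognize the spaces which become stable after a renorming.

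Two consequences of stability have been proposed for this purpose. The space $X$ is {\em $C$-asymptotically symmetric} if for every $m$, all bounded sequences $\{x^i_n\}_n$ and ultrafilters $\U_i$, $i=1,\ldots,m$, and every permutation $\pi$ of $\{1,\ldots,m\}$,
\begin{equation}\label{eqas}
\lim_{n_1,\U_1}\cdots\lim_{n_m,\U_m}\Big\|\sum_{i=1}^mx^i_{n_i}\Big\|\leqslant
C\lim_{n_{\pi(1)},\U_{\pi(1)}}\cdots\lim_{n_{\pi(m)},\U_{\pi(m)}}\Big\|\sum_{i=1}^mx^i_{n_i}\Big\|.
\end{equation}
It is asymptotically symmetric if this holds for some $C$. A sequence $\{x_n\}_n$ in $X$ is {\em type determining} if $\tau(x)=\lim_n\|x+x_n\|$ exists for every $x\in X$, and the function $\tau$ is then called a {\em type}. Following H. P. Rosenthal, $X$ is {\em iteration stable} if $\lim_n\lim_m\|x_n+y_m\|$ exists whenever $\{x_n\}_n$ and $\{y_m\}_m$ are type determining.

Rosenthal asked whether every asymptotically symmetric and iteration stable space is isomorphic to a stable space. The question is recorded by M. Junge, D. Kutzarova and E. Odell in \cite[Section 4]{JKO}. The natural test case is Tsirelson space $T$ (see \cite{T}, \cite{FJ}), which is asymptotically symmetric and contains no $\ell_p$. However, it is shown in \cite[Theorem 4.3]{JKO} that $T$ is not iteration stable, and to our knowledge the question has remained open. We answer it in the negative, in the following strong form.

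\begin{thm}\label{thmmain}
For every $\e>0$ there exists an infinite dimensional reflexive space $\X$ with an unconditional basis, satisfying the following.
\begin{enumerate}
\item[(i)] Every subspace of $\X$ is iteration stable.
\item[(ii)] The space $\X$ is $(1+\e)$-asymptotically symmetric.
\item[(iii)] The space $\X$ contains no $c_0$ or $\ell_p$. Hence none of its infinite dimensional subspaces is isomorphic to a stable space.
\end{enumerate}
\end{thm}

One cannot take $\e=0$, since a $1$-asymptotically symmetric space is stable. If the value of the constant in (ii) is disregarded, then the example may be taken to be a renorming of $T$ itself, or of its $2$-convexification, which is a weak Hilbert space \cite{P}. Note that (i) asks for more than iteration stability of $\X$, because a sequence may determine a type on a subspace without determining one on the whole space.

The spaces $\X$ are obtained from a general renorming theorem. A separable space has {\em strongly separable types} if its types form a separable set for the topology of uniform convergence on bounded sets. Separable stable spaces have this property \cite{KM}, and E. Odell \cite{O} proved that so does $T$. The class was studied further by R. Haydon and B. Maurey \cite{HM}. It turns out that, up to isomorphism, it coincides with Rosenthal's class.

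\begin{thm}\label{thmrenorm}
Let $X$ be a separable Banach space. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has an equivalent norm with strongly separable types.
\item[(ii)] $X$ has an equivalent iteration stable norm.
\item[(iii)] $X$ has an equivalent norm $N$ for which every subspace of $X$ is iteration stable.
\end{enumerate}
Moreover, if $(X,\|\cdot\|)$ has strongly separable types and $\e>0$, then $N$ may be chosen with $\|x\|\leqslant N(x)\leqslant(1+\e)\|x\|$ for all $x\in X$.
\end{thm}

The norm $N$ is given by a formula of the form
\[
N(x)=M_0(x)+\sum_{i=1}^\infty\sum_{c\in C_i}\e_{(i,c)}\max\big\{M_i(x),\,c|g_i(x)|\big\},
\]
where the $M_i$ are smooth norms built from the types of $X$, the $g_i$ are functionals, the $C_i$ are finite sets of very fast growing cardinalities, and the weights decrease rapidly. Each term puts corners on the unit sphere. Corners of distinguishable sizes were used by S. F. Bellenot \cite{Be} to mark points of the sphere and thereby eliminate isometries. Here they serve to record the asymptotic behaviour of a sequence, and the record can be read along any line. The next proposition expresses this.

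\begin{prp}\label{propline}
The norm $N$ of Theorem \ref{thmrenorm} may be chosen with the following property. If $\{x_n\}_n$ is a sequence in $X$ and there is a single $y\neq0$ such that $\lim_nN(ty+x_n)$ exists for all $t\in\R$, then $\{x_n\}_n$ is type determining in $(X,N)$.
\end{prp}

Two further examples complete the picture. The first shows that Rosenthal's criterion fails even for spaces saturated with $\ell_2$. The second is an isomorphic counterpart of \cite[Theorem 4.3]{JKO}, for which $T$ can no longer serve.

\begin{thm}\label{thmexamples}
\leavevmode
\begin{enumerate}
\item[(i)] There exists a reflexive, $\ell_2$-saturated, asymptotically symmetric space, with all its subspaces iteration stable, which is not isomorphic to a stable space.
\item[(ii)] There exists a separable reflexive asymptotically symmetric space which is not isomorphic to an iteration stable space.
\end{enumerate}
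\end{thm}

Let us mention some related work. D. Kutzarova and P. Motakis \cite{KuM} solved another problem from \cite{JKO} by exhibiting an asymptotically symmetric space without asymptotic $\ell_p$ subspaces. K. Khanaki \cite{Kh} used Odell's theorem to show that the norm of $T$ does not have the independence property. Connections between definability of types, stability and $\ell_p$ subspaces are considered by J. Iovino in \cite{I1}, \cite{I2}, and we comment on them in Remark \ref{rmkdef}.

The paper has five sections. The first one collects elementary facts on types and convex functions. In the second we introduce full sequences and construct a countable family of smooth norms which distinguishes them. The third contains the definition of $N$ and the proofs of Theorem \ref{thmrenorm} and Proposition \ref{propline}. In the fourth we assign to each block sequence of a Tsirelson like space a family of indices which determines its type, and we deduce Theorem \ref{thmmain}. Theorem \ref{thmexamples} is proved in the fifth section.

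\section{Preliminaries}

\subsection*{Types}
Every type is a $1$-Lipschitz function. For $z\in X$ we denote by $\tau_z$ the type $x\mapsto\|x+z\|$.

\begin{lem}\label{lemtypes}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(i)] If $\tau$ is a type, $y\in X$ and $a\neq0$, then $x\mapsto|a|^{-1}\tau(y+ax)$ is a type.
\item[(ii)] The set of types is closed in $\R^X$ for pointwise convergence.
\end{enumerate}
\end{lem}

\begin{proof}
If $\{z_m\}_m$ determines $\tau$, then $\{(y+z_m)/a\}_m$ determines the function in (i). For (ii), let $\sigma$ belong to the closure and let $\{d_i\}_i$ be dense in $X$. Choose $z_m$ with $|\sigma(d_i)-\|d_i+z_m\||<1/m$ for $i\leqslant m$. As all functions involved are $1$-Lipschitz, $\{z_m\}_m$ determines $\sigma$.
\end{proof}

The next argument is the one used for stable spaces in \cite{KM}.

\begin{prp}\label{propnec}
Let $X$ be separable and iteration stable. Then $X$ has strongly separable types. Moreover, on each bounded set every type is a uniform limit of polynomials in finitely many of the functions $x\mapsto\|x+a\|$, $a\in X$.
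\end{prp}

\begin{proof}
For $R>0$ let $K_R$ be the pointwise closure of $\{\tau_x:\|x\|\leqslant R\}$. This is a compact metrizable space, and $\{\tau_{x_n}\}_n$ converges in it precisely when $\{x_n\}_n$ is type determining. Let $\sigma$ be a type. By iteration stability, the function $\tau_x\mapsto\sigma(x)$ maps sequences which converge in $K_R$ to convergent sequences. It therefore extends to a continuous function on $K_R$. Thus the restrictions of the types to $RB_X$ embed isometrically into the separable space $C(K_R)$. This proves the first statement, and the second follows from the Stone--Weierstrass theorem.
\end{proof}

\subsection*{Corners of convex functions}
For a convex function $\phi:\R\to\R$ set
\[
J\phi(t)=\phi'_+(t)-\phi'_-(t)=\lim_{s\downarrow0}\frac{\phi(t+s)+\phi(t-s)-2\phi(t)}{s}.
\]
We call $t$ a {\em corner} of $\phi$ if $J\phi(t)>0$. The quantity $J\phi(t)$ is non-negative, additive and positively homogeneous in $\phi$, and it is at most $2L$ if $\phi$ is $L$-Lipschitz.

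\begin{lem}\label{lemcorner}
Let $\phi:\R\to(0,\infty)$ be convex and differentiable, $\ell$ be affine and $\psi=\max\{\phi,|\ell|\}$. Then $\psi$ has at most four corners, and $\phi=|\ell|$ at each of them. Moreover, if $\phi(t)=\ell(t)$, then $J\psi(t)=|(\phi-\ell)'(t)|$.
\end{lem}

\begin{proof}
If $\phi(t)\neq|\ell(t)|$, then near $t$ the function $\psi$ coincides with one of $\phi,\ell,-\ell$. If $\phi(t)=\pm\ell(t)$, then near $t$ it coincides with $\max\{\phi,\pm\ell\}$, so $J\psi(t)=|(\phi\mp\ell)'(t)|$. Finally, a differentiable convex function has at most two zeros with non-zero derivative. Apply this to $\phi-\ell$ and $\phi+\ell$.
\end{proof}

\subsection*{Reflexive spaces with a basis}
Let $X$ be reflexive with a $1$-unconditional basis. For $E\subset\N$ we write $Ex$ for the restriction of $x$ to $E$. The notation $x<y$ means that $\supp x$ precedes $\supp y$, and it is regarded as true if one of the vectors is zero.

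A {\em block type} is a type determined by finitely supported vectors $y_n$ with $\min\supp y_n\to\infty$, zero vectors being allowed. By passing to a weakly convergent subsequence, one sees that every type has the form $x\mapsto\sigma(x+z)$, with $\sigma$ a block type and $z\in X$. Hence $X$ has strongly separable types as soon as the block types are separable for uniform convergence on bounded sets.

Asymptotic symmetry will be verified by the following gliding hump procedure. Fix sequences and ultrafilters as in \eqref{eqas} and let $L$ be the left hand side of that inequality. Let $z_i$ be the weak limit of $\{x^i_n\}_n$ along $\U_i$ and set
\begin{equation}\label{eqdata}
z=\sum_{i=1}^mz_i,\qquad u^i_n=x^i_n-z_i,\qquad a_0=\|z\|,\qquad a_i=\lim_{n,\U_i}\|u^i_n\|.
\end{equation}
For $\de>0$, a {\em $\de$-approximation} consists of vectors $v_0=I_0z$ and $v_i=I_iu^i_{n_i}$, $1\leqslant i\leqslant m$, where $I_0<\cdots<I_m$ are finite intervals, such that all the numbers
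\[
\|z-v_0\|,\qquad\|u^i_{n_i}-v_i\|,\qquad\big|\|v_i\|-a_i\big|,\qquad\big|\|v_0+\cdots+v_m\|-L\big|
\]
are less than $\de$. One is obtained by taking $I_0$ to be an initial interval and choosing $\max I_0$, $\min I_1$, $n_1$, $\max I_1$, $\min I_2$, $n_2,\ldots$ in this order. At its turn, each of these endpoints may be taken arbitrarily large, and $n_i$ may be taken in any prescribed member of $\U_i$. If we find a number $Q$, not depending on the order of the limits, with $cQ\leqslant L\leqslant CQ$ for fixed $c,C>0$, then $X$ is $(C/c)$-asymptotically symmetric.

\section{Full sequences and smooth norms}

In this section and in the construction of the next one, $(X,\|\cdot\|)$ is a non-zero separable space with strongly separable types, and the word type refers to the norm $\|\cdot\|$. Fix a sequence $\{\sigma_j\}_j$ of types which is dense for uniform convergence on bounded sets, and norm one functionals $\{x_k^*\}_k$ separating the points of $X$. Set $\G=\{\sigma_j:j\in\N\}\cup\{x_k^*:k\in\N\}$.

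\begin{dfn}
A bounded sequence $u=\{u_n\}_n$ in $X$ is called {\em full} if $\lim_nG(u_n)$ exists for every $G\in\G$. Two full sequences $u,v$ are {\em equivalent}, in symbols $u\sim v$, if these limits agree. A function $F:X\to\R$ is called {\em regular} if $\lim_nF(u_n)$ exists for every full sequence $u$. This limit is denoted by $F(u)$.
\end{dfn}

Continuous functions of finitely many regular functions are regular. So are limits of regular functions, provided that the convergence is uniform on bounded sets. In particular all types are regular, and the norm is one of them. We write $y+au$ for the sequence $\{y+au_n\}_n$.

\begin{lem}\label{lemfull}
The following hold.
\begin{enumerate}
\item[(i)] Every bounded sequence has a full subsequence. If all its full subsequences are equivalent, then it is full.
\item[(ii)] If $F$ is regular and $u\sim v$, then $F(u)=F(v)$.
\item[(iii)] Let $y\in X$ and $a\in\R$. If $u$ is full then so is $y+au$, and if $u\sim v$ then $y+au\sim y+av$.
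\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows by diagonalization, since $\G$ is countable. For the second, note that $u_1,v_1,u_2,v_2,\ldots$ is full. By Lemma \ref{lemtypes} (i), the function $x\mapsto G(y+ax)$ is regular for every $G\in\G$, and this yields the third.
\end{proof}

\begin{prp}\label{propiter}
If $F$ is regular and $u,v$ are full, then the iterated limit $\lim_n\lim_mF(u_n+v_m)$ exists.
\end{prp}

\begin{proof}
For a regular function $G$ set $G^v(x)=\lim_mG(x+v_m)$. This limit exists by Lemma \ref{lemfull} (iii). If $G$ is a type, then so is $G^v$, by Lemma \ref{lemtypes}. If $G=x_k^*$, then $G^v-G$ is constant. Hence $\lim_nG^v(u_n)$ exists for all $G\in\G$.

Enumerate $\G$ as $\{G_i\}_{i\geqslant1}$, set $G_0=F$ and choose $m_n$ such that
\[
|G_i(u_n+v_{m_n})-G_i^v(u_n)|<\frac1n\qquad\text{for }i=0,\ldots,n.
\]
Then $\{u_n+v_{m_n}\}_n$ is full. Therefore $F(u_n+v_{m_n})$ converges, and so does $F^v(u_n)$.
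\end{proof}

In view of this proposition, our task is to find a regular norm whose type determining sequences are full. Its building blocks are the following norms.

\begin{dfn}
An equivalent norm $M$ on $X$ is called {\em smooth} if it is regular and, for every $y\in X$ and every full $u$, the convex function $t\mapsto M(ty+u)$ is differentiable wherever it does not vanish.
\end{dfn}

Positive linear combinations of smooth norms are smooth. The next lemma says that the classical construction of a uniformly G\^ateaux differentiable norm on a separable space (see \cite[Chapter II]{DGZ}) preserves regularity.

\begin{lem}\label{lemsmooth}
For every regular equivalent norm $M$ and every $\de>0$ there exists a smooth norm $\widetilde M$ with $\widetilde M\leqslant M\leqslant(1+\de)\widetilde M$.
\end{lem}

\begin{proof}
Choose a compact operator $A:\ell_2\to X$ with dense range, such that $M(Aa)\leqslant\de\|a\|_2$ for all $a\in\ell_2$. Define
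\[
\widetilde M(x)^2=\inf\big\{M(x-Aa)^2+\|a\|_2^2:a\in\ell_2\big\}.
\]
This is a quotient seminorm of $(X,M)\oplus_2\ell_2$. Taking $a=0$ gives $\widetilde M\leqslant M$, while $M(x)\leqslant M(x-Aa)+\de\|a\|_2$ gives $M\leqslant(1+\de)\widetilde M$.

Let $u$ be full and $R=\sup_nM(u_n)$. In the definition of $\widetilde M(u_n)$ we may restrict ourselves to $\|a\|_2\leqslant R$. The functions $z\mapsto M(u_n-z)$ are equi-Lipschitz and converge pointwise. Hence they converge uniformly on the relatively compact set $A(RB_{\ell_2})$, where they are also uniformly bounded. It follows that $\widetilde M(u_n)$ converges, so $\widetilde M$ is regular.

For $a,b\in\ell_2$ we have $\widetilde M(x\pm Ab)^2\leqslant M(x-Aa)^2+\|a\pm b\|_2^2$. Adding the two inequalities and taking the infimum over $a$, we obtain
\begin{equation}\label{eqpar}
\widetilde M(x+Ab)^2+\widetilde M(x-Ab)^2-2\widetilde M(x)^2\leqslant2\|b\|_2^2.
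\end{equation}
Fix $y\in X$, a full $u$ and $t\in\R$, and consider the convex function $\phi(s)=\widetilde M(sy+u)^2$. Let $C$ be a Lipschitz constant for $\widetilde M^2$ on the ball of radius $(|t|+1)\|y\|+\sup_n\|u_n\|+1$. Given $0<\eta<1$, choose $b$ with $\|y-Ab\|<\eta$. Applying \eqref{eqpar} to $x=ty+u_n$ and $sb$, we get
\[
\phi(t+s)+\phi(t-s)-2\phi(t)\leqslant2s^2\|b\|_2^2+2Cs\eta\qquad\text{for }0<s<1.
\]
Thus $J\phi(t)\leqslant2C\eta$ for every $\eta$, and $\phi$ is differentiable at $t$. The same is true of $\sqrt\phi$ if $\phi(t)\neq0$.
\end{proof}

\begin{prp}\label{propfamily}
There exists a countable family $\M$ of smooth norms satisfying the following.
\begin{enumerate}
\item[(i)] If $M,M'\in\M$ and $q>0$ is rational, then $M+qM'\in\M$.
\item[(ii)] Let $u,v$ be full, with $x_k^*(u)=x_k^*(v)=1$ for some $k$. If $M(u)=M(v)$ for all $M\in\M$, then $u\sim v$.
\end{enumerate}
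\end{prp}

\begin{proof}
Let $\{z^j_m\}_m$ determine $\sigma_j$. For every $a\in\R$ the sequence $\{az^j_m\}_m$ determines a type $\sigma_{j,a}$. Hence
\[
P_{j,k}(x)=\lim_m\|x+x_k^*(x)z^j_m\|
\]
is well defined, and it is a continuous seminorm. If $u$ is full and $a=x_k^*(u)$, then
\[
|P_{j,k}(u_n)-\sigma_{j,a}(u_n)|\leqslant|x_k^*(u_n)-a|\,\sigma_j(0)\longrightarrow0.
\]
So $P_{j,k}$ is regular, and $P_{j,k}(u)=\sigma_j(u)$ whenever $x_k^*(u)=1$.

Let $\M'$ consist of the regular equivalent norms
\[
\|\cdot\|,\qquad\|\cdot\|+P_{j,k},\qquad\|\cdot\|+|x_l^*|,\qquad\|\cdot\|+|x_l^*+x_k^*|,\qquad j,k,l\in\N.
\]
If $x_k^*(u)=1$, then the values of these norms at $u$ determine $\sigma_j(u)$, $|x_l^*(u)|$ and $|x_l^*(u)+1|$ for all $j,l$, and hence also $x_l^*(u)$. Thus $\M'$ satisfies (ii). Apply Lemma \ref{lemsmooth} to each member of $\M'$ with $\de=1,1/2,1/3,\ldots$, and let $\M$ be the set of finite linear combinations, with positive rational coefficients, of the resulting norms. Every member of $\M'$ is a limit of members of $\M$, uniformly on bounded sets, so $\M$ satisfies (ii) as well.
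\end{proof}

\section{The iteration stable norm}

In this section we define the norm $N$ and show that a full sequence is determined, up to equivalence, by the values of $N$ along one line.

\subsection*{The definition of the norm}
Fix $\e>0$. By Lemma \ref{lemsmooth} there is a smooth norm $M_0$ with $\|x\|\leqslant M_0(x)\leqslant(1+\e/2)\|x\|$. Let $\{(M_i,g_i)\}_{i\geqslant1}$ list the elements of $\M\times\{x_k^*:k\in\N\}$, each of them infinitely many times. Inductively define
\[
s_i=\sum_{j<i}\#C_j,\qquad d_i=i(1+s_i),\qquad C_i=\Big\{\frac r{d_i}:r=1,\ldots,id_i\Big\},
\]
starting with $s_1=0$. The set $\Lambda=\{(i,c):i\geqslant1,\ c\in C_i\}$ is ordered lexicographically, so that it has the order type of $\N$. For $\la=(i,c)\in\Lambda$ set
\[
R_\la(x)=\max\{M_i(x),\,c|g_i(x)|\}
\]
and fix $\kappa_\la\geqslant1$ with $R_\la(x)\leqslant\kappa_\la\|x\|$ for all $x$. Choose positive numbers $\e_\la$ decreasing so fast that
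\begin{equation}\label{eqweights}
\sum_{\la\in\Lambda}\e_\la\kappa_\la\leqslant\frac\e2\qquad\text{and}\qquad\sum_{\mu>\la}\e_\mu\kappa_\mu\leqslant\frac{\e_\la}{i}\quad\text{for all }\la=(i,c)\in\Lambda.
\end{equation}
Define
\[
N=M_0+\sum_{\la\in\Lambda}\e_\la R_\la.
\]
The series converges uniformly on bounded sets. Hence $N$ is a regular norm, and $\|x\|\leqslant N(x)\leqslant(1+\e)\|x\|$.

\subsection*{Recovering a sequence from a line}

\begin{prp}\label{propkey}
Let $y\in X$, $y\neq0$, and let $u,v$ be full sequences with $N(ty+u)=N(ty+v)$ for all $t\in\R$. Then $u\sim v$.
\end{prp}

\begin{proof}
Denote the common value by $h(t)$. If $h(t)=0$ for some $t$, then both sequences converge in norm to $-ty$ and they are equivalent. We therefore assume that $h$ never vanishes. Then, for every smooth norm $M$ and $w\in\{u,v\}$, the function $t\mapsto M(ty+w)$ is positive, convex and differentiable on $\R$. In particular it is continuously differentiable.

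Choose $g\in\{x_k^*:k\in\N\}$ with $g(y)\neq0$. Replacing $y$ by $-y$ if necessary, we assume that $g(y)>0$. Fix a bounded open interval $\Omega$ on whose closure $g(ty+u)$ and $g(ty+v)$ are positive. For $w\in\{u,v\}$, $t\in\overline\Omega$ and $M\in\M$ set
\[
w^t=\frac{ty+w}{g(ty+w)},\qquad\rho_{M,w}(t)=M(w^t)=\frac{M(ty+w)}{g(ty+w)}.
\]
Each $w^t$ is a full sequence with $g(w^t)=1$, and $\rho_{M,w}$ is positive and continuously differentiable. We shall show that $\rho_{M,u}=\rho_{M,v}$ for every $M\in\M$.

\begin{clm}\label{clm1}
Let $I\subset\Omega$ be an open interval and $M\in\M$. If $\rho_{M,u}$ is not constant on $I$, then $\rho_{M,v}(t)\leqslant\rho_{M,u}(t)$ for some $t\in I$.
\end{clm}

\begin{proof}[Proof of claim]
There exist a non-degenerate compact interval $I'\subset I$ and $\eta>0$ such that
\[
g(ty+u)\,|\rho_{M,u}'(t)|\geqslant\eta\qquad\text{for all }t\in I'.
\]
Write $\rho_{M,u}(I')=[\alpha,\beta]$, where $0<\alpha<\beta$. Choose $i$ with $(M_i,g_i)=(M,g)$, so large that
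\[
i\geqslant\beta,\qquad(\beta-\alpha)i\geqslant4,\qquad\frac{2\|y\|}{i}<\eta.
\]
For $\mu\in\Lambda$ and $w\in\{u,v\}$ set $r_{\mu,w}(t)=R_\mu(ty+w)$.

By Lemma \ref{lemcorner}, the functions $r_{(j,c),v}$ with $j<i$ have altogether at most $4s_i$ corners. On the other hand,
\[
\#(C_i\cap[\alpha,\beta])\geqslant(\beta-\alpha)d_i-1>4s_i.
\]
Hence there exist $c\in C_i$ and $t\in I'$ with $\rho_{M,u}(t)=c$, such that $t$ is none of these corners. Set $\la=(i,c)$. The function
\[
s\longmapsto M(sy+u)-cg(sy+u)=g(sy+u)\big(\rho_{M,u}(s)-c\big)
\]
vanishes at $t$ and has derivative $g(ty+u)\rho'_{M,u}(t)$ there. Lemma \ref{lemcorner} yields $Jr_{\la,u}(t)\geqslant\eta$, and therefore
\begin{equation}\label{eqjump}
Jh(t)\geqslant\eta\e_\la.
\end{equation}

We now express $h$ in terms of $v$:
\[
h(s)=M_0(sy+v)+\sum_{\mu\leqslant\la}\e_\mu r_{\mu,v}(s)+\sum_{\mu>\la}\e_\mu r_{\mu,v}(s).
\]
The first term has no corners. By \eqref{eqweights}, the last sum is a convex function with Lipschitz constant at most $\|y\|\e_\la/i$, so its contribution to $Jh(t)$ is less than $\eta\e_\la$. By \eqref{eqjump}, $t$ must be a corner of $r_{\mu,v}$ for some $\mu\leqslant\la$. The choice of $t$ forces $\mu=(i,c')$ with $c'\leqslant c$. By Lemma \ref{lemcorner} once more, $M(ty+v)=c'g(ty+v)$. This means that $\rho_{M,v}(t)=c'\leqslant c=\rho_{M,u}(t)$.
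\end{proof}

\begin{clm}\label{clm2}
For every non-empty open interval $I\subset\Omega$ there exists $M'\in\M$ such that $\rho_{M',u}$ is not constant on $I$.
\end{clm}

\begin{proof}[Proof of claim]
Set $t_0=-g(u)/g(y)$. Then $g(ty+u)=(t-t_0)g(y)$, and hence
\[
\Big\|u^t-\frac{y}{g(y)}\Big\|=\frac{\|t_0y+u\|}{(t-t_0)g(y)}\qquad\text{for }t\in I.
\]
Since $h(t_0)\neq0$, the right hand side is strictly decreasing in $t$. By Lemma \ref{lemfull} (ii), the sequences $u^t$, $t\in I$, are pairwise non-equivalent. The claim follows from Proposition \ref{propfamily} (ii).
\end{proof}

Suppose now that $\rho_{M,v}>\rho_{M,u}$ at some point of $\Omega$, for some $M\in\M$. Then $\rho_{M,v}-\rho_{M,u}$ is bounded below by a positive number on a non-empty open interval $I\subset\Omega$. Take $M'$ as in Claim \ref{clm2}. For rational $q>0$ we have
\[
\rho_{M+qM',w}=\rho_{M,w}+q\rho_{M',w},\qquad w\in\{u,v\}.
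\]
As $\rho_{M',u}$ and $\rho_{M',v}$ are bounded, $\rho_{M+qM',v}>\rho_{M+qM',u}$ on all of $I$ whenever $q$ is small. Also, $\rho_{M+qM',u}$ is constant on $I$ for at most one value of $q$. This contradicts Claim \ref{clm1}. Thus $\rho_{M,v}\leqslant\rho_{M,u}$ on $\Omega$ for all $M\in\M$, and by interchanging $u$ and $v$ we obtain equality.

Fix $t\in\Omega$. Proposition \ref{propfamily} (ii) yields $u^t\sim v^t$. Since $N$ is regular,
\[
\frac{h(t)}{g(ty+u)}=N(u^t)=N(v^t)=\frac{h(t)}{g(ty+v)}.
\]
So the two denominators have a common value $a$. By Lemma \ref{lemfull} (iii) we conclude that $u=-ty+au^t\sim-ty+av^t=v$.
\end{proof}

\begin{cor}\label{corfull}
Let $y\neq0$ and let $\{x_n\}_n$ be a sequence in $X$ such that $\lim_nN(ty+x_n)$ exists for all $t\in\R$. Then $\{x_n\}_n$ is full.
\end{cor}

\begin{proof}
The sequence is bounded, and by Proposition \ref{propkey} any two of its full subsequences are equivalent. Apply Lemma \ref{lemfull} (i).
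\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrenorm} and Proposition \ref{propline}]
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Proposition \ref{propnec}. Assume that $(X,\|\cdot\|)$ has strongly separable types and let $N$ be the norm defined above. Let $Y$ be a non-zero subspace of $X$ and $\{x_n\}_n$, $\{y_m\}_m$ be type determining in $(Y,N)$. Corollary \ref{corfull}, applied with any non-zero vector of $Y$, shows that both sequences are full. By Proposition \ref{propiter}, the limit $\lim_n\lim_mN(x_n+y_m)$ exists. Hence $(Y,N)$ is iteration stable.

Finally, a sequence as in Proposition \ref{propline} is full by Corollary \ref{corfull}. All its translates are then full, and as $N$ is regular, it is type determining in $(X,N)$.
\end{proof}

\section{Types of Tsirelson like spaces}

In this section we prove Theorem \ref{thmmain}. To obtain the constant $1+\e$ we need Tsirelson spaces with parameter close to one. We therefore give a proof of Odell's theorem \cite{O} which covers all parameters and all convexifications.

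\subsection*{The norming set}
Fix $0<\theta<1$ and $1\leqslant p<\infty$. Let $W$ be the smallest subset of $c_{00}$ which contains the unit vectors, and contains $\theta(f_1+\cdots+f_d)$ whenever $f_1<\cdots<f_d$ are in $W$ and $1\leqslant d\leqslant\min\supp f_1$. The members of $W$ have non-negative coordinates, and $W\cup\{0\}$ is closed under restrictions to subsets of $\N$. For $f,x\in c_{00}$ write $f[x]=\sum_if(i)|x(i)|^p$. The space $\Tp$ is the completion of $c_{00}$ under the norm given by
\[
\|x\|^p=\sup\{f[x]:f\in W\}.
\]
Thus $T=T^{(1)}_{1/2}$, and $\Tp$ is the $p$-convexification of $T_\theta^{(1)}$. It is well known that these spaces are reflexive, have a $1$-unconditional basis, and contain no $c_0$ or $\ell_q$, $1\leqslant q<\infty$ (see \cite{FJ}, \cite{CS}, \cite{AD}).

\subsection*{The indices of a block sequence}
Let $\N_0=\N\cup\{0\}$. For finite sequences $s$ in $\N_0$ define sets $H_s\subset c_{00}$ by $H_\varnothing=\{0\}$ and
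\begin{multline*}
H_{(k)^\frown s}=\big\{\theta(h+f_1+\cdots+f_l):\ h\in H_s,\ 0\leqslant l\leqslant k,\\
f_1,\ldots,f_l\in W,\ h<f_1<\cdots<f_l\big\}.
\end{multline*}
These sets describe how a functional which has been cut off at some coordinate may be continued, the entries of $s$ being the numbers of summands still available at the successive levels. Set
\[
b_s(y)=\sup\{h[y]:h\in H_s\}.
\]

By induction on the length of $s$, each $H_s$ contains zero and is closed under restrictions, and $H_s\subset H_{s'}$ whenever $s,s'\in\N_0^D$ and $s\leqslant s'$ coordinatewise. Moreover,
\begin{equation}\label{eqbound}
b_s(y)\leqslant D\|y\|^p\qquad\text{if }s\in\N_0^D\text{ and }\min\supp y\geqslant\max s.
\end{equation}
Indeed, we may consider only members of $H_s$ supported in $\supp y$. For those, the term $\theta(f_1+\cdots+f_l)$ belongs to $W\cup\{0\}$, and induction applies to $h$.

\begin{lem}\label{lemcut}
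Let $f\in W$ and $m\in\N$, and assume that the restriction $g$ of $f$ to $[1,m]$ is not zero. Then for every $D\in\N_0$ there exist $s\in\{0,\ldots,m\}^D$, $h\in H_s$ and $w\in W\cup\{0\}$ satisfying the following.
\begin{enumerate}
\item[(i)] $f=g+h+\theta^Dw$.
\item[(ii)] $g+h'\in W$ for every $h'\in H_s$ supported in $(m,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that, by positivity, (i) forces $h$ and $w$ to be supported in $\supp f\cap(m,\infty)$. We use induction on $D$. For $D=0$ take $h=0$ and $w=f-g$. Assume the statement for $D$. If $f$ is a unit vector, then $f=g$ and we take $s=(0,\ldots,0)$, for which $H_s=\{0\}$, and $w=0$.

Otherwise $f=\theta(f_1+\cdots+f_d)$, with $f_1<\cdots<f_d$ in $W$ and $d\leqslant\min\supp f\leqslant m$. Let $r$ be the largest index with $\min\supp f_r\leqslant m$. The inductive assumption provides $s_0\in\{0,\ldots,m\}^D$ and a decomposition $f_r=g_0+h_0+\theta^Dw$. Then $g=\theta(f_1+\cdots+f_{r-1}+g_0)$. Set
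\[
s=(d-r)^\frown s_0,\qquad h=\theta(h_0+f_{r+1}+\cdots+f_d).
\]
We have $h\in H_s$ and $f=g+h+\theta^{D+1}w$. Let now $h'=\theta(h_0'+f_1'+\cdots+f_l')\in H_s$ be supported in $(m,\infty)$, where $h_0'\in H_{s_0}$ and $l\leqslant d-r$. Then $g_0+h_0'\in W$, and
\[
f_1<\cdots<f_{r-1}<g_0+h_0'<f_1'<\cdots<f_l'
\]
are at most $d$ members of $W$, the first of which starts at $\min\supp f$. Hence $g+h'\in W$.
\end{proof}

Let $\sigma$ be a block type, determined by $\{y_n\}_n$. Passing to a subsequence, we assume that the indices
\[
b(s)=\lim_nb_s(y_n)
\]
exist for all $s$. On each $\N_0^D$ the function $b$ is non-decreasing and, by \eqref{eqbound}, bounded.

Denote by $G_s$ the set of all $g\in W$ for which there is an $m$ such that $g+h\in W$ for every $h\in H_s$ supported in $(m,\infty)$. For $x\in c_{00}$ set $a_s(x)=\sup\{g[x]:g\in G_s\}$, with $\sup\varnothing=-\infty$. These numbers do not depend on $\sigma$.

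\begin{lem}\label{lemformula}
For $x\in c_{00}$ and $D\in\N$ set
\[
\Phi_D(x)=\max\Big\{\sigma(0)^p,\ \sup_{s\in\N_0^D}\big(a_s(x)+b(s)\big)\Big\}.
\]
Then $\Phi_D(x)\leqslant\sigma(x)^p\leqslant\Phi_D(x)+\theta^D\sigma(0)^p$.
\end{lem}

\begin{proof}
By unconditionality $\sigma(x)\geqslant\sigma(0)$. Let $g\in G_s$. For large $n$ and every $h\in H_s$ supported in $\supp y_n$ we have $g+h\in W$. Hence $\|x+y_n\|^p\geqslant g[x]+b_s(y_n)$, and the lower estimate follows.

Choose $m$ with $\supp x\subset[1,m]$, and let $n$ be so large that $y_n$ is supported in $(m,\infty)$. Let $f\in W$. If $f$ vanishes on $[1,m]$, then $f[x+y_n]\leqslant\|y_n\|^p$. Otherwise Lemma \ref{lemcut} yields
\[
f[x+y_n]\leqslant\max_{s\in\{0,\ldots,m\}^D}\big(a_s(x)+b_s(y_n)\big)+\theta^D\|y_n\|^p.
\]
The maximum is over a finite set which does not depend on $n$. Taking the supremum over $f$ and then the limit in $n$, we obtain the upper estimate.
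\end{proof}

\begin{prp}\label{propsep}
The space $\Tp$ has strongly separable types.
\end{prp}

\begin{proof}
By Dickson's lemma \cite{D}, every subset of $\N_0^D$ has finitely many minimal elements. Hence $\N_0^D$ has only countably many upward closed subsets. A bounded non-decreasing function $b:\N_0^D\to[0,\infty)$ is within $1/r$ of the finite sum $\frac1r\sum_{j\geqslant1}\chi_{\{b\geqslant j/r\}}$, and the sets appearing here are upward closed. Therefore these functions form a separable set for the supremum norm.

Fix a function $b$ as above for each block type. Given $R,\eta>0$, choose $D$ with $\theta^DR<\eta$. The pairs $(\sigma(0)^p,b|_{\N_0^D})$ coming from block types with $\sigma(0)^p\leqslant R$ lie in a separable metric space, so countably many of them form an $\eta$-net for the rest. If the pairs of $\sigma$ and $\sigma'$ differ by at most $\eta$ in both coordinates, then Lemma \ref{lemformula} gives $|\sigma(x)^p-\sigma'(x)^p|\leqslant2\eta$ for all $x\in c_{00}$. Hence $|\sigma-\sigma'|\leqslant(2\eta)^{1/p}$ on the whole space. The block types are thus separable even for uniform convergence on $\Tp$.
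\end{proof}

\subsection*{The space $\X$}

\begin{prp}\label{propas}
The space $\Tp$ is $(2/\theta)^{1/p}$-asymptotically symmetric, and its hyperplane $[e_i:i\geqslant2]$ is $\theta^{-2/p}$-asymptotically symmetric.
\end{prp}

\begin{proof}
We use the notation \eqref{eqdata} and set $Q^p=\sum_{i=0}^ma_i^p$. Take a $\de$-approximation with $\min I_1\geqslant m$, and let $v=v_1+\cdots+v_m$. The definition of the norm gives
\[
\|v_0+v\|^p\leqslant\sum_{i=0}^m\|v_i\|^p\qquad\text{and}\qquad\|v\|^p\geqslant\theta\sum_{i=1}^m\|v_i\|^p.
\]
By unconditionality, $\|v_0+v\|^p\geqslant\frac12(\|v_0\|^p+\|v\|^p)$. In the hyperplane the factor $\frac12$ may be replaced by $\theta$, since $\theta(f_1+f_2)\in W$ for all $f_1<f_2$ in $W$ supported in $[2,\infty)$. Letting $\de\to0$, we obtain $\frac\theta2Q^p\leqslant L^p\leqslant Q^p$ in general, and $\theta^2Q^p\leqslant L^p\leqslant Q^p$ in the hyperplane.
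\end{proof}

Asymptotic symmetry is an isomorphic property. Theorem \ref{thmrenorm} and the last two propositions therefore yield the following.

\begin{cor}\label{cortsirelson}
For all $0<\theta<1$ and $1\leqslant p<\infty$, the space $\Tp$ has an equivalent asymptotically symmetric norm for which every subspace is iteration stable.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Fix any $1\leqslant p<\infty$, and choose $\theta<1$ and $\de>0$ with $(1+\de)\theta^{-2/p}\leqslant1+\e$. By Proposition \ref{propsep} and Theorem \ref{thmrenorm}, there is a norm $N$ on $\Tp$, with $\|\cdot\|\leqslant N\leqslant(1+\de)\|\cdot\|$, for which every subspace is iteration stable. Let $\X$ be the hyperplane $[e_i:i\geqslant2]$ endowed with $N$. Then (i) holds, and (ii) follows from Proposition \ref{propas}. The space $\X$ contains no $c_0$ or $\ell_q$, because $\Tp$ does not. The last assertion of (iii) follows from the theorem of Krivine and Maurey.
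\end{proof}

\begin{rmk}\label{rmkdef}
By Proposition \ref{propnec}, every type on every subspace $Y$ of $\X$ is a uniform limit, on bounded subsets of $Y$, of polynomials in functions $x\mapsto N(x+a)$ with $a\in Y$. Thus definability of types, understood in this sense, does not imply the presence of $c_0$ or $\ell_p$. An equivalence between a definability condition and the presence of these spaces is asserted in \cite{I1}. We have not compared the two notions of definability; if they coincide, then Theorem \ref{thmmain} contradicts that assertion.

There is no conflict with the characterization of stability in \cite[Theorem A]{I2}. There the polynomials are required to approximate the function $\sigma\mapsto\lim_{n,\U}\sigma(x_n)$ on a compact space of types, and not only at the vectors of the space.
\end{rmk}

\section{Two further examples}

This section is devoted to the proof of Theorem \ref{thmexamples}.

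\subsection*{Baernstein's space}
A finite set $E\subset\N$ is a Schreier set if $\#E\leqslant\min E$. The space $B$ of A. Baernstein \cite{Ba} is the completion of $c_{00}$ under
\[
\|x\|^2=\sup\Big\{\sum_{j=1}^r\|E_jx\|_1^2:E_1<\cdots<E_r\text{ Schreier sets}\Big\}.
\]
Write $|x|_k=\max\{\|Fx\|_1:\#F\leqslant k\}$. If $v_0,\ldots,v_m$ are supported in finite intervals $I_0<\cdots<I_m$, then
\begin{equation}\label{eqbaer}
\Big(\sum_{i=0}^m\|v_i\|^2\Big)^{1/2}\leqslant\Big\|\sum_{i=0}^mv_i\Big\|\leqslant\Big(\sum_{i=0}^m\|v_i\|^2\Big)^{1/2}+\sum_{i=1}^m|v_i|_{\max I_{i-1}}.
\end{equation}
The lower estimate is clear. For the upper one, take successive Schreier sets $E_j\subset\bigcup_iI_i$, and split each into its part in the first interval that it meets and the rest. The first parts account for the first term. For each $i\geqslant1$, at most one $E_j$ meets $I_i$ and starts in an earlier interval, and this set has at most $\max I_{i-1}$ elements. This gives the second term.

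The known properties of $B$ that we need follow from \eqref{eqbaer}. By the lower estimate, every block subspace contains a normalized block sequence tending to zero in the supremum norm. By both estimates, a subsequence of it is equivalent to the basis of $\ell_2$. So $B$ is $\ell_2$-saturated, and it is reflexive by James' theorem \cite{J1}.

\begin{prp}\label{propbaer}
The space $B$ is asymptotically symmetric and has strongly separable types.
\end{prp}

\begin{proof}
With the notation \eqref{eqdata}, set
\[
c_i=\sup_k\lim_{n,\U_i}|u^i_n|_k,\qquad Q=\Big(\sum_{i=0}^ma_i^2\Big)^{1/2}+\sum_{i=1}^mc_i.
\]
For fixed $k$, a $\de$-approximation with $\min I_1\geqslant mk$ satisfies $\|\sum_iv_i\|\geqslant\sum_{i\geqslant1}|v_i|_k$. Letting $\de\to0$ and then $k\to\infty$ gives $L\geqslant\sum_ic_i$. Together with the lower estimate in \eqref{eqbaer}, this yields $Q\leqslant2L$. We may also choose each $n_i$ so that $|v_i|_{\max I_{i-1}}\leqslant c_i+\de$, and then the upper estimate yields $L\leqslant Q$. Hence $B$ is asymptotically symmetric.

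For $y\in c_{00}$, $k\in\N_0$ and $a\geqslant0$ set
\[
b_y(k,a)=\sup\big\{(a+\|Fy\|_1)^2+\|Gy\|^2:\#F\leqslant k,\ F<G\big\},
\]
where $F$ and $G$ may be empty. If $0\neq x<y$, then at most one member of a successive family of sets meets both supports. Therefore
\begin{equation}\label{eqbaertype}
\|x+y\|^2=\max\Big\{\sum_{j<r}\|E_jx\|_1^2+b_y\big(\min E_r-\#E_r,\|E_rx\|_1\big)\Big\},
\end{equation}
the maximum being over the finitely many families $E_1<\cdots<E_r$ of non-empty Schreier subsets of $\supp x$. Note that $\|E_rx\|_1\leqslant\|x\|$.

Let $\sigma$ be a block type determined by $\{y_n\}_n$, with $\|y_n\|\leqslant R$. Once $\min\supp y_n\geqslant k$, the function $b_{y_n}(k,\cdot)$ is bounded by $5R^2$ and $4R$-Lipschitz on $[0,R]$. Passing to a subsequence, we assume that for every $k$ it converges uniformly on $[0,R]$ to a function $b(k,\cdot)$. These limits increase with $k$ and obey the same bounds. Hence they form a convergent sequence in $C[0,R]$. The space of all convergent sequences in $C[0,R]$ is separable. By \eqref{eqbaertype}, the restriction of $\sigma^2$ to the ball of radius $R$ depends on $b$ in a $1$-Lipschitz manner. As $R$ may be taken arbitrarily large, $B$ has strongly separable types.
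\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexamples} (i)]
Renorm $B$ by means of Proposition \ref{propbaer} and Theorem \ref{thmrenorm}. It remains to see that $B$ is not isomorphic to a stable space. By a theorem of S. Guerre and J.-T. Laprest\'e \cite{GL}, a stable space with a spreading model equivalent to the basis of $\ell_1$ contains $\ell_1$. Under any equivalent norm, a subsequence of the basis of $B$ generates such a spreading model, whereas $B$ is reflexive.
\end{proof}

\subsection*{A tree space}
The last example is a variant of the tree spaces of R. C. James \cite{J2} and of E. Odell and Th. Schlumprecht \cite{OS}. Let $\D$ be the dyadic tree and $\Gamma$ the set of its branches, identified with the Cantor set. For $t\in\D$, let $\D_t$ consist of $t$ and all nodes above it, and let $\Gamma_t$ be the set of branches through $t$. For $S\subset\D$ write $S(x)=\sum_{t\in S}x(t)^2$. Let $Z$ be the completion of $c_{00}(\D)$ under
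\[
\|x\|^4=\sup\Big\{\sum_{j=1}^rS_j(x)^2:S_1,\ldots,S_r\text{ pairwise disjoint chains of }\D\Big\}.
\]
The basis $\{e_t\}_{t\in\D}$, enumerated level by level, is $1$-unconditional. Disjointly supported vectors satisfy
\[
\Big(\sum_i\|x_i\|^4\Big)^{1/4}\leqslant\Big\|\sum_ix_i\Big\|\leqslant\Big(\sum_i\|x_i\|^2\Big)^{1/2},
\]
with equality on the left if no chain meets two of the supports. Hence $Z$ contains neither $c_0$ nor $\ell_1$, and it is reflexive.

\begin{prp}\label{proptreeas}
The space $Z$ is asymptotically symmetric.
\end{prp}

\begin{proof}
With the notation \eqref{eqdata}, set $c_i(\gamma)=\lim_{n,\U_i}\gamma(u^i_n)$ for $\gamma\in\Gamma$, and
\[
Q=\sum_{i=0}^ma_i^4+\sum_{\gamma\in\Gamma}\Big(\sum_{i=1}^mc_i(\gamma)\Big)^2.
\]
We show that $Q/2\leqslant L^4\leqslant9Q$. The first sum in $Q$ is at most $L^4$, by the lower estimate for disjoint vectors. So is the second, because finitely many branches are pairwise disjoint from some level on, and $I_1$ may be chosen beyond that level.

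For the upper estimate, the formula $\mu_i(\Gamma_t)=\lim_{n,\U_i}\|\D_tu^i_n\|^4$ defines a finite Borel measure on $\Gamma$. Indeed, it is additive because $\lim_{n,\U_i}u^i_n(t)=0$ for each $t$. Given $\de>0$, choose a non-empty finite set $F\subset\Gamma$ such that $\sum_{\gamma\notin F}\mu_i(\{\gamma\})<\de$ for all $i$.

We construct a $\de$-approximation in which $I_0$ consists of the levels in $[0,l_0)$ and $I_i$ of the levels in $[k_i,l_i)$. Choose $l_0$ so that the branches of $F$ pass through distinct nodes of level $l_0$. Suppose that $l_{i-1}$ has been chosen, and let $V_i$ be the set of branches whose node of level $l_{i-1}$ lies on no member of $F$. The atoms of $\mu_i$ in $V_i$ have total mass less than $\de$, and the non-atomic part of $\mu_i$ is uniformly small on sets $\Gamma_t$ of high level. Hence we can choose $k_i$ so that $\sum_{t\in A}\mu_i(\Gamma_t)<\de$ for every set $A$ of at most $2^{l_{i-1}}$ nodes $t$ of level $k_i$ with $\Gamma_t\subset V_i$. Next choose $n_i$ and $l_i$ so that
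\begin{equation}\label{eqtree}
\sum_{t\in A}\|\D_tv_i\|^4<\de\ \text{ for all such }A,\qquad\gamma(v_i)\leqslant c_i(\gamma)+\frac{\de}{\#F}\ \text{ for }\gamma\in F.
\end{equation}

Set $v=\sum_{i=0}^mv_i$, and let $\{S_j\}_j$ be pairwise disjoint non-empty chains in $\supp v$. Choose branches $\gamma_j\supset S_j$. Let $p_j$ be the least $i$ such that $S_j$ meets $I_i$. Let $q_j$ be the least $i$ such that the node of $\gamma_j$ of level $l_i$ lies on no member of $F$, or $m+1$ if there is none. We split $S_j(v)=\sum_{i=p_j}^mS_j(v_i)$ into three parts, and estimate the $\ell_2$ norm of each with respect to $j$.\vskip3pt

\noindent{\em Part 1:} $i\in\{p_j,q_j\}$. These terms contribute at most $2(\sum_{i=0}^m\|v_i\|^4)^{1/2}$.\vskip3pt

\noindent{\em Part 2:} $p_j<i<q_j$. Here $i\geqslant1$, and $S_j\cap I_i$ lies on the unique branch of $F$ which agrees with $\gamma_j$ at level $l_0$. Grouping the chains according to this branch, we see that the contribution is at most
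\[
\Big(\sum_{\gamma\in F}\Big(\sum_{i=1}^m\gamma(v_i)\Big)^2\Big)^{1/2}\leqslant Q^{1/2}+m\de.
\]

\noindent{\em Part 3:} $i>\max\{p_j,q_j\}$. Fix $i$. Each chain concerned contains a node of level less than $l_{i-1}$, so there are at most $2^{l_{i-1}}$ of them, and their branches $\gamma_j$ belong to $V_i$. By \eqref{eqtree}, the sum of $S_j(v_i)^2$ over these chains is less than $\de$. The total contribution is at most $m\sqrt\de$.\vskip3pt

Thus $\|v\|^2\leqslant2(\sum_i\|v_i\|^4)^{1/2}+Q^{1/2}+m\de+m\sqrt\de$. Letting $\de\to0$, we obtain $L^2\leqslant3Q^{1/2}$.
\end{proof}

\begin{prp}\label{proptreenot}
No equivalent norm on $Z$ has strongly separable types.
\end{prp}

\begin{proof}
Suppose that $N$ is such a norm, and fix a free ultrafilter $\U$ on $\N$. For a branch $\gamma$, with nodes $\gamma|k$, and a type $\tau$ of $(Z,N)$, set
\[
(A_\gamma\tau)(x)=\lim_{k,\U}\tau(x+e_{\gamma|k}).
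\]
By Lemma \ref{lemtypes}, this is again a type. Let $B_Z$ be the unit ball of the original norm. If $|\tau-\tau'|\leqslant\eta$ on $(R+1)B_Z$, then $|A_\gamma\tau-A_\gamma\tau'|\leqslant\eta$ on $RB_Z$.

Fix $n\in\N$. Since $\Gamma$ is uncountable, separability provides distinct branches $\gamma_1,\ldots,\gamma_n$ such that
\[
|A_{\gamma_i}^kN-A_{\gamma_j}^kN|\leqslant\frac1n\ \text{ on }nB_Z,\qquad\text{for all }i,j,k\leqslant n.
\]
Set $\sigma_k=A_{\gamma_k}\cdots A_{\gamma_1}N$. We claim that $|\sigma_k-A^k_{\gamma_k}N|\leqslant(k-1)/n$ on $(n-k+1)B_Z$. This is trivial for $k=1$. If it holds for some $k<n$, then $|\sigma_k-A^k_{\gamma_{k+1}}N|\leqslant k/n$ on the same ball, and an application of $A_{\gamma_{k+1}}$ gives it for $k+1$. In particular,
\[
|\sigma_n(0)-(A^n_{\gamma_n}N)(0)|\leqslant1.
\]

Choose $C$ with $C^{-1}\|\cdot\|\leqslant N\leqslant C\|\cdot\|$. The number $(A^n_{\gamma_n}N)(0)$ is an iterated limit of values of $N$ at sums of $n$ distinct basis vectors along one branch. It is therefore at least $C^{-1}n^{1/2}$. In $\sigma_n(0)$ the $n$ nodes are pairwise incomparable, so $\sigma_n(0)\leqslant Cn^{1/4}$. For large $n$ this is a contradiction.
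\end{proof}

Propositions \ref{proptreeas}, \ref{proptreenot} and \ref{propnec} together prove Theorem \ref{thmexamples} (ii).

\section*{Problems and Questions}

The problem of finding a usable criterion for the existence of an equivalent stable norm remains. We end with three more specific questions which we have not been able to answer.\vskip3pt

\noindent{\bf Problem 1:} Does every infinite dimensional asymptotically symmetric and iteration stable space contain an unconditional basic sequence?

By Theorem \ref{thmrenorm}, a negative answer would follow from the existence of an asymptotically symmetric hereditarily indecomposable space with strongly separable types.\vskip3pt

\noindent{\bf Problem 2:} Is there an infinite dimensional reflexive asymptotically symmetric space, no infinite dimensional subspace of which is isomorphic to an iteration stable space?\vskip3pt

\noindent{\bf Problem 3:} Does the $2$-convexification of $T$ have an equivalent norm which is both uniformly smooth and iteration stable? The proof of Proposition \ref{propkey} depends on the presence of corners.

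\end{document}
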